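\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}

\def\R{\mathbb{R}}
\def\Exp{\mathbf{E}}
\def\one{\mathbf{1}}
\def\xhat{\widehat{x}}
\def\Abar{\bar{A}}
\def\abar{\bar{a}}
\def\ybar{\bar{y}}
\def\Good{\mathcal{G}}
\def\Nmax{N_{\max}}
\def\argmin{\mathop{\mathrm{arg\,min}}}

\title{The Length of the Lasso Path: \\ A Level-Crossing Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homotopy (LARS) method solves the lasso by following its piecewise linear solution path. Each piece costs about as much as one iteration of orthogonal matching pursuit (OMP). The number of pieces can be exponential, although it has long been observed to be roughly linear in the problem size. This paper bounds it for an $m\times n$ Gaussian matrix with $n\ge 2m$. For every signal with at most $m$ nonzero entries and every noise level, including zero, the expected number of pieces is $O(m\sqrt{S}\log^4 n)$, where $S$ is the number of dyadic scales occupied by the nonzero entries. The path is therefore of nearly linear length whenever the dynamic range is polynomial. The factor $\sqrt S$ is necessary when $n$ is proportional to $m$. In that regime the worst case over such signals is $m^{3/2}$ up to logarithms, so linear growth fails even for Gaussian matrices. The same method shows that an arbitrary instance with unit columns, after a Gaussian perturbation of size $\tau$, has a path with at most $\min(m,n)/\tau$ pieces in expectation, up to logarithms.
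\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $x\in\R^n$ have $k$ nonzero entries, and let it be observed through
\begin{equation}\label{eq:model}
 y=Ax+\sigma w,
\end{equation}
where $A\in\R^{m\times n}$ is known and $w\in\R^m$ is noise. Two standard estimators of $x$ are orthogonal matching pursuit (OMP) and the lasso~\cite{Tib96}. Sharpening work of Tropp and Gilbert~\cite{TG07}, Fletcher and Rangan~\cite{FR12} proved that at high signal-to-noise ratio OMP finds the support of $x$ from about $2k\log(n-k)$ Gaussian measurements. Wainwright~\cite{Wai09} had shown that the lasso needs the same number. Fletcher and Rangan suggested that the higher computational cost of the lasso might then not be worth paying. We ask how much higher that cost is.

The classical exact algorithm for the lasso is the homotopy method, also known as LARS with the lasso modification~\cite{OPT00,EHJT04}. Its iterations are as cheap as those of OMP. However, OMP only adds columns to its active set, so it stops within $m$ iterations. The homotopy also removes columns, and it needs one iteration for each \emph{knot} of the piecewise linear solution path. Let $N$ be the number of knots.

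In experiments $N$ is usually a small multiple of $\min(m,n)$, and linear growth has been the working conjecture for about twenty years~\cite{EHJT04,RZ07,DT08}. Much less has been proved. Mairal and Yu~\cite{MY12} constructed paths with $(3^n+1)/2$ pieces. Donoho and Tsaig~\cite{DT08} proved that the noise-free path has $k$ steps under a coherence condition, and observed the same for random matrices when $k$ is below about $m/(2\log n)$. In that regime no column is ever removed. Outside it, the closest result that we know is the smoothed analysis of Li and Singer~\cite{LS18}. They bound $N$ for a randomly perturbed matrix by a polynomial of high degree.

Our main result, Theorem~\ref{thm:upper}, states that for Gaussian $A$ with $n\ge2m$ and $k\le m$,
\begin{equation}\label{eq:main}
 \Exp N\le C\,m\sqrt{S}\,\log^4 n .
\end{equation}
Here $S$ is the number of dyadic intervals that contain the magnitude of a nonzero entry of $x$. The bound covers the entire path at every noise level, whether or not the lasso recovers $x$. It confirms linear growth up to logarithms for all signals of polynomial dynamic range.

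Theorem~\ref{thm:lower} shows that the dependence on $S$ is real. When $n$ is proportional to $m$, there are signals with $\Exp N$ of order at least $m\sqrt S$, for every $S$ up to a constant fraction of $m$. Thus the conjecture is false for Gaussian matrices if the signal is unrestricted, and the correct exponent is $3/2$. Theorem~\ref{thm:smooth} gives a nearly linear smoothed bound for arbitrary matrices of any shape.

The proof counts level crossings. Column $j$ enters the active set when its correlation with a certain dual path, computed without that column, crosses $\pm1$. The expected number of crossings is controlled by the length of the dual path. An energy identity bounds this length by $\sqrt S$, up to logarithms. The main difficulty is that, for $j$ in the support of $x$, the dual path still depends on column $j$ through $y$. We resolve it by moving the column and the regularization parameter together, in a way that leaves the dual point fixed.

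Several ingredients come from earlier work. Crossings are counted by Rice's formula~\cite{AW09}. Comparing nearly tight constraints with violated ones is a device from the analysis of randomized and smoothed simplex methods~\cite{KS06,BH25}. Our use of Stein's lemma follows the computation of the degrees of freedom of the lasso~\cite{TT12}. Perturbations of one column appear in the analysis of the debiased lasso~\cite{BZ22}, and a change of variables to the solution and its subgradient appears in~\cite{Zhou14}.

Section~\ref{sec:homotopy} describes the algorithm, and Section~\ref{sec:anal} states the results for Gaussian matrices. Section~\ref{sec:omp} compares them with OMP\@. Perturbed matrices are treated in Section~\ref{sec:smooth}, and open problems in Section~\ref{sec:concl}. All proofs are in Section~\ref{sec:proof}.

\section{The Lasso Homotopy}
\label{sec:homotopy}

Write $a_j$ for the $j$th column of $A$, and $A_E$ for the submatrix with columns in $E$. A prime denotes transposition, and $\|\cdot\|$ is the Euclidean or operator norm. For $\lambda>0$ the lasso estimate is
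\[
 \xhat(\lambda)=\argmin_{z\in\R^n}\ \tfrac12\|y-Az\|^2+\lambda\|z\|_1 .
\]
The scaled residual $\theta(\lambda)=(y-A\xhat(\lambda))/\lambda$ is the Euclidean projection of $y/\lambda$ onto the polyhedron
\[
 K=\{\theta\in\R^m:\ |a_j'\theta|\le1,\ j=1,\ldots,n\}.
\]
If $\xhat_j\ne0$, then $a_j'\theta$ equals the sign of $\xhat_j$.

In this paper $A$ always has a density. Almost surely, therefore, the constraints that are tight at any point of $K$ are linearly independent, and $\xhat(\lambda)$ is unique and continuous~\cite{Tib13}. For a fixed sign vector the optimality conditions are linear in $(\lambda,\xhat)$. So each sign vector occupies an interval of values of $\lambda$, on which $\xhat$ is affine. A \emph{knot} is an endpoint in $(0,\infty)$ of such an interval. Counting sign vectors gives
\begin{equation}\label{eq:Nmax}
 N\le \Nmax=\min\{3^n,(2n+1)^m\}.
\end{equation}

\begin{algorithm}[Homotopy]
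Given $A$ and $y$, compute the path as follows:
\begin{enumerate}
\item Set $\lambda=\|A'y\|_\infty$. Let $E$ contain the maximizing index, and let $s$ be the sign of its correlation with $y$.
\item Decrease $\lambda$ along $\xhat_E(\lambda)=(A_E'A_E)^{-1}(A_E'y-\lambda s)$. Stop when an entry of $\xhat_E$ vanishes, when $|a_j'\theta(\lambda)|=1$ for some $j\notin E$, or when $\lambda=0$.
\item If $\lambda>0$, remove or add the corresponding index, update the sign vector $s$, and return to step 2.
\end{enumerate}
\end{algorithm}

With an updated factorization of $A_E$, an iteration takes $O(mn)$ arithmetic operations. If $y$ is in the range of $A$, the path ends at a minimizer of $\|z\|_1$ subject to $Az=y$.

\section{Analysis for Gaussian Matrices}
\label{sec:anal}

\begin{assumption}\label{as:gauss}
The vector $y$ is given by (\ref{eq:model}), and the following hold.
\begin{itemize}
\item[(a)] The entries of $A$ and $w$ are independent $\mathcal N(0,1)$ variables, and $n\ge2m$.
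\item[(b)] The signal $x$ and the noise level $\sigma\ge0$ are deterministic.
\item[(c)] The signal has $k$ nonzero entries. Their magnitudes lie in at most $S\ge1$ of the intervals $[2^i,2^{i+1})$, $i\in\mathbb Z$.
\end{itemize}
\end{assumption}

The variance in part (a) is only a normalization, because rescaling $A$ or $y$ does not change $N$. Part (b) places no condition on the signal-to-noise ratio. In part (c) one may always take $S=\max(k,1)$. One may also take $S\le2+\log_2(x_{\max}/x_{\min})$, where $x_{\max}$ and $x_{\min}$ are the largest and smallest nonzero magnitudes.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, under Assumption~\ref{as:gauss},
\[
 \Exp N\le C\,(m+k)\sqrt S\,\log^4 n .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $B\ge2$ there are $\gamma_0,\gamma_1>0$ with the following property. Let $m$ be sufficiently large, $2m\le n\le Bm$ and $2\le S\le\gamma_0m$. Then there is a signal satisfying Assumption~\ref{as:gauss} with $k\le\gamma_0m$ and $x_{\max}/x_{\min}\le m^{3S}$ for which, with $\sigma=0$,
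\[
 \Exp N\ge\gamma_1\, n\sqrt S .
\]
\end{theorem}

For $n$ proportional to $m$, the two theorems determine the largest value of $\Exp N$ over signals with $k\le m$ and $S$ scales, up to a power of $\log n$. Over all signals with $k\le m$, this value is $m^{3/2}$ to the same accuracy. The signals of Theorem~\ref{thm:lower} are ones that $\ell_1$ minimization recovers exactly with high probability.

\section{Comparison to OMP Complexity}
\label{sec:omp}

OMP performs at most $m$ iterations of cost $O(mn)$. By Theorem~\ref{thm:upper}, for $k\le m$ the homotopy computes the entire lasso path in $O(m^2n\sqrt S\log^4n)$ expected operations. At the measurement count $m\approx2k\log(n-k)$ of~\cite{FR12}, a successful run of OMP takes $k$ iterations, and (\ref{eq:main}) exceeds $k$ by a factor $O(\sqrt S\log^5n)$. So for signals of polynomial dynamic range, the extra cost of the lasso is at most polylogarithmic.

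A large dynamic range separates the two methods. The simulations in~\cite{FR12} indicate that it helps OMP, while Theorem~\ref{thm:lower} shows that it can slow the homotopy by a factor $\sqrt m$. A heuristic reason is the Brownian motion that Fletcher and Rangan found in the correlations of the incorrect columns. Each new scale of $x$ moves $\theta$ in a new direction. The correlation of an incorrect column then resembles a random walk with $S$ steps and bounded total variance. Such a walk crosses a fixed level about $\sqrt S$ times, and the homotopy pays for every crossing.

\section{Perturbed Matrices}
\label{sec:smooth}

The upper bound does not depend on the matrix being centered. The next theorem is set in the smoothed model of Spielman and Teng~\cite{ST04}.

\begin{theorem}\label{thm:smooth}
Let $m$ and $n$ be arbitrary. Let $\Abar$ have columns of norm at most one, let $\|\ybar\|\le1$, and let $0<\tau,\sigma\le1$. Put $A=\Abar+\tau G$ and $y=\ybar+\sigma w$, where $G$ and $w$ have independent $\mathcal N(0,1)$ entries. Then
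\[
 \Exp N\le C\,\frac{\min(m,n)}{\tau}\,\log^4\frac{m+n}{\tau\sigma}.
\]
If $n\ge2m$, the factor $\min(m,n)/\tau$ may be replaced by $m+\sqrt m\,\|\Abar\|/\tau$.
\end{theorem}

Unlike~\cite{LS18}, we perturb $y$ as well as $A$, but the size of that perturbation enters only through the logarithm. For $n\ge m$, Theorem~\ref{thm:smooth} gives a pivoting method that solves the linear program $\min\{\|z\|_1:Az=y\}$ in a number of pivots nearly linear in $m$. For comparison, the simplex bound of Bach and Huiberts~\cite{BH25} for general linear programs in $m$ variables is $\tau^{-1/2}m^{11/4}$ up to logarithms. That bound has the better dependence on $\tau$. It also concerns a different algorithm, since the homotopy passes through faces of $K$ of every dimension.

\section{Conclusions and Future Work}
\label{sec:concl}

For Gaussian matrices, the length of the lasso path is governed by the number of measurements and the number of scales in the signal. Several questions remain. We have not removed the logarithms, and we expect that $\Exp N/n$ converges in the proportional regime when the signal distribution is fixed. Theorem~\ref{thm:upper} assumes $n\ge2m$, and all our bounds concern the mean of $N$ and not its concentration. The optimal power of $\tau$ in Theorem~\ref{thm:smooth} is also open.

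\section{Proofs of the Theorems}
\label{sec:proof}

\subsection{Proof Outline}

We prove Theorems~\ref{thm:upper} and~\ref{thm:smooth} together. After rescaling, both concern the model
\[
 A=\Abar+G,\qquad y=\ybar+Gx+\sigma w .
\]
In Theorem~\ref{thm:upper}, $\Abar=0$ and $\ybar=0$. In Theorem~\ref{thm:smooth}, $x=0$, $\sigma=1$ and $S=1$, while $\|\abar_j\|\le1/\tau$. We treat the noise as an extra column that carries no constraint, by setting $a_0=g_0=w$ and $x_0=\sigma$. Let $I=\{j\ge1:x_j\neq0\}$ and
\[
 L=\log(2+m+n+\|\Abar\|+\|\ybar\|).
\]
The letter $C$ denotes absolute constants that may change from line to line. We exclude the trivial case $y\equiv0$. Let $\mu$ be the measure on pairs (data, $\lambda$) given by
\[
 \int H\,d\mu=\Exp\int_0^\infty H\,\frac{d\lambda}{\lambda}.
\]

Section~\ref{sec:good} removes a negligible set of matrices. Section~\ref{sec:length} bounds the length of the dual path, and Section~\ref{sec:rice} expresses the number of knots as an integral. Sections~\ref{sec:null} and~\ref{sec:true} bound this integral by the length, for $j\notin I$ and $j\in I$ respectively. Section~\ref{sec:tall} treats $n<2m$ in Theorem~\ref{thm:smooth}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

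\subsection{A Regularity Event}
\label{sec:good}

Put $R=81$. With the constant $C_1\ge1$ of the next lemma, put $M=\|\Abar\|+\sqrt{2C_1mL}$ and $r=1/(2M)$.

\begin{lemma}\label{lem:good}
Let $n\ge2m$. There is a set $\Good$ of matrices with $\Pr(A\notin\Good)\le C/\Nmax$ on which the following hold.
\begin{itemize}
\item[(a)] Every $\theta\in K$ has $\|\theta\|\le R$.
\item[(b)] $\|G_J\|^2\le C_1(m+|J|)L$ for every set $J$ of columns. In particular, $\|a_j\|\le M$.
\item[(c)] For every $\theta\in K$, at most $CmL$ indices satisfy $|a_j'\theta|\ge1-\|\theta\|/L$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) The set $K$ is almost surely bounded, so it suffices to consider its vertices. A vertex is determined by $m$ columns and their signs, for which there are at most $3^n$ choices. Given these columns, a candidate with $\|\theta\|>R$ satisfies the other $n-m$ constraints independently, each with probability at most $1/R$. Hence (a) fails with probability at most $3^nR^{-n/2}=3^{-n}$.

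(b) Use $\Pr(\|G_J\|>\sqrt m+\sqrt{|J|}+t)\le e^{-t^2/2}$ from~\cite{DS01}, with $t^2=C(m+|J|)L$, and take a union bound over $J$.

(c) Assume (a) and (b). If $\|\theta\|<r$, no index qualifies. Take an $r/(ML)$-net of the shell $r\le\|\theta\|\le R$, consisting of at most $e^{CmL}$ points of the shell. Suppose that $\theta\in K$ has $T$ qualifying indices, and let $\vartheta$ be the nearest net point. Then no index satisfies $|a_j'\vartheta|>1+\|\vartheta\|/L$, and at least $T$ indices satisfy $|a_j'\vartheta|\ge1-3\|\vartheta\|/L$.

For fixed $\vartheta$, let $p_j$ and $q_j$ be the probabilities of these two inequalities. A standard normal $X$ satisfies
\[
 \Pr(X\ge t-4/L)\le C_2\Pr(X>t)+1/n\qquad(t\in\R)
\]
for an absolute $C_2\ge1$. Indeed, for $t\le2\sqrt L+4$ the hazard rate is $O(\sqrt L)$, and for larger $t$ the left side is at most $1/n$. Thus $q_j\le C_2p_j+2/n$. Put $\alpha=\log(1+1/C_2)$. By independence and Markov's inequality, the event described above has probability at most
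\[
 e^{-\alpha T}\prod_j(1-p_j+q_j/C_2)\le e^{2-\alpha T}.
\]
Take $T=CmL$ with $C$ large, and sum over the net.
\end{IEEEproof}

By (\ref{eq:Nmax}), matrices outside $\Good$ contribute at most $C$ to $\Exp N$.

\subsection{The Length of the Dual Path}
\label{sec:length}

For $D\subseteq\{1,\ldots,n\}$, delete the constraints in $D$ from $K$, and let $\theta=\theta^D(\lambda)$ be the projection of $y/\lambda$ onto the resulting polyhedron. The vector $y$ is not changed. Let $E$ be the set of remaining constraints that are tight at $\theta$. Let $\Pi$ be the projection onto the orthogonal complement of their columns, and set
\[
 d=m-|E|,\qquad v=\Pi\theta,\qquad q=y-\lambda\theta .
\]
The vector $q$ lies in the range of $A_E$, so $\Pi y=\lambda v$. The relative interior of each face is visited during an interval of values of $\lambda$, on which $\theta-\Pi y/\lambda$ is constant. Apart from finitely many $\lambda$, therefore,
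\begin{equation}\label{eq:energy}
 -\lambda\frac{d\theta}{d\lambda}=v,\qquad
 -\lambda\frac{d}{d\lambda}\log\|\theta\|=\frac{\|v\|^2}{\|\theta\|^2}.
\end{equation}
The second equation is the energy identity mentioned in Section~\ref{sec:intro}. Define the length
\[
 \ell^D=\int\one\{r\le\|\theta\|\le R\}\,\frac{\|v\|}{\|\theta\|}\,d\mu .
\]
We first show that the path rarely moves once $\lambda$ is far below the coefficient of an unconstrained column.

\begin{lemma}\label{lem:stein}
If $l\in D\cup\{0\}$ and $x_l\ne0$, then for all $\lambda,T>0$,
\[
 \Pr(d\ge1,\ \|\theta\|\le T)\le(1+T^2)^{3/2}\sqrt m\,\lambda/|x_l| .
\]
\end{lemma}
\begin{IEEEproof}
The vector $\theta$ depends on $g_l$ only through $y$. It is Lipschitz in $g_l$, with Jacobian $(x_l/\lambda)\Pi$ almost everywhere. The field $f=\theta/\sqrt{1+\|\theta\|^2}$ has norm at most one, and
\[
 \frac{\lambda}{x_l}\,\mathrm{div}_{g_l}f
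 =\frac{1}{\sqrt{1+\|\theta\|^2}}\Big(d-\frac{\|v\|^2}{1+\|\theta\|^2}\Big)
 \ge\frac{\one\{d\ge1\}}{(1+\|\theta\|^2)^{3/2}} .
\]
Stein's lemma gives $|\Exp\,\mathrm{div}_{g_l}f|=|\Exp\, g_l'f|\le\sqrt m$.
\end{IEEEproof}

\begin{lemma}\label{lem:length}
For every $D$ we have $\ell^D\le CL\sqrt S$.
\end{lemma}
\begin{IEEEproof}
Let $P=e^{CL}$ with $C$ large. Let $\Lambda$ be the union of the intervals $[|x_l|/P,\,|x_l|P]$ over all $l\ge0$ with $x_l\ne0$. Then $\int_\Lambda d\lambda/\lambda\le CSL$. By (\ref{eq:energy}), $\|\theta\|$ is monotone and
\[
 \int_0^\infty\one\{r\le\|\theta\|\le R\}\frac{\|v\|^2}{\|\theta\|^2}\frac{d\lambda}{\lambda}\le\log(R/r)\le CL .
\]
By the Cauchy--Schwarz inequality, $\Lambda$ contributes at most $CL\sqrt S$ to $\ell^D$.

For $\lambda\notin\Lambda$, each index $l\ge0$ is either \emph{large}, meaning $|x_l|>P\lambda$, or \emph{small}, meaning $|x_l|<\lambda/P$. Suppose first that some large index $l$ is not in $E$. Deleting its constraint, if it has one, changes neither $\theta$ nor $d$. The integrand is at most $\one\{d\ge1,\|\theta\|\le R\}$. So Lemma~\ref{lem:stein} bounds the contribution of this case by
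\[
 \sum_{l:\,x_l\ne0}\int_0^{|x_l|/P}\frac{C\sqrt m\,\lambda}{|x_l|}\frac{d\lambda}{\lambda}\le\frac{Cn\sqrt m}{P}.
\]
Otherwise every large index is in $E$, and
\[
 \lambda\|v\|=\|\Pi y\|\le\|\ybar\|+\sum_{l\text{ small}}|x_l|\,\|g_l\| .
\]
If $\ybar\neq0$, then $x_0=1$, and the index $0$ must be small, so $\lambda>P$. This case therefore contributes at most $(\|\ybar\|+(n+1)\sqrt m)/(rP)$. Both contributions are at most one by the choice of $P$.
\end{IEEEproof}

\subsection{Counting Crossings}
\label{sec:rice}

Fix $j\ge1$. Let $\theta,v,d,E,q$ refer to the path with $D=\{j\}$, and put $c_l=a_l'\theta$. If $|c_j|\le1$, then $\theta$ is also the projection onto $K$, and $\xhat_j=0$. If $c_j>1$ or $c_j<-1$, then $\xhat_j$ is positive or negative, respectively.

An \emph{entry} of column $j$ is a value of $\lambda$ at which $|c_j|=1$, with $|c_j|>1$ immediately below it. Every knot is an endpoint of a maximal interval on which some $\xhat_j$ is nonzero. So $N$ is at most twice the total number of entries. Changing the signs of $a_j$, $\abar_j$ and $x_j$ exchanges the levels $\pm1$. It thus suffices to count entries with $c_j=1$, allowing both signs of $x_j$.

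For real $u$, consider the shift
\[
 \Phi_u:\qquad a_j\mapsto a_j+\frac{u\,\theta}{\|\theta\|^2},\qquad
 \lambda\mapsto\lambda+\frac{u\,x_j}{\|\theta\|^2},
\]
defined as long as the new $\lambda$ is positive. It changes $y$ and $\lambda\theta$ by the same vector. Hence it preserves $q$ and the optimality conditions for $\theta$. It therefore leaves $\theta$, $v$, $E$ and $d$ unchanged, and it adds $u$ to $c_j$. The next lemma shows that it multiplies the density of $\mu$ by
\begin{equation}\label{eq:rho}
 \varrho(u)=\exp\Big(-\frac{2u\,g_j'\theta+u^2}{2\|\theta\|^2}\Big)
 \Big(1+\frac{u\,x_j}{\lambda\|\theta\|^2}\Big)^{d-1}.
\end{equation}

When $j\in I$ we need some more notation. Let $J=\{0\}\cup(I\setminus E)$, which contains $j$. Let $Z$ be the matrix with columns $a_l$, $l\in J$. Then $Z=\theta c_J'/\|\theta\|^2+Z_\perp$, where the columns of $Z_\perp$ are orthogonal to $\theta$.

\begin{lemma}\label{lem:rice}
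There is a measure $\nu$ on the pairs (data, $\lambda$) with $c_j=1$ and $d\ge1$ that has the following properties, for all measurable $h,H\ge0$.
\begin{itemize}
\item[(a)] The expected sum of $h$ over the entries with $c_j=1$ is at most $\int h\,(a_j'v)_+\,d\nu$.
\item[(b)] $\displaystyle\int\!\!\int H\circ\Phi_u\;\varrho(u)\,du\,d\nu\le\int H\,d\mu$.
\item[(c)] Let $j\in I$. Under $\nu$, condition on $E$, on the columns outside $J$, and on $\theta$ and $q$. Then $c_J$ and $Z_\perp$ are independent. The matrix $Z_\perp$ has standard Gaussian columns in $\theta^\perp$, conditioned on the value of $Z_\perp x_J$. The variables $c_l$, $l\in J\setminus\{j\}$, have the law of independent $\mathcal N(0,\|\theta\|^2)$ variables, conditioned to lie in $[-1,1]$ for $l\ne0$, and reweighted by a nondecreasing function of $x_J'c_J$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
We find coordinates, one of which is $c_j$, such that $\Phi_u$ changes only $c_j$. We then define $\nu$ by evaluating the density of $\mu$ at $c_j=1$.

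If $x_j=0$, the path is independent of $a_j$. Take as coordinates the other data, $\lambda$, the component of $a_j$ orthogonal to $\theta$, and $c_j$. The last is $\mathcal N(\abar_j'\theta,\|\theta\|^2)$ given the others. This proves (b).

Now let $j\in I$, so that $\Abar=0$ and $\ybar=0$. Fix a set $E\not\ni j$ with $|E|<m$, a sign vector $s$, and the columns outside $J$. For any $(Z,\lambda)$, let $\theta$ be the projection of $y/\lambda$ onto the affine space $\{A_E'\theta=s\}$, and let $q=y-\lambda\theta$. Consider the open cell on which the coefficients of $q$ in the basis $A_E$ have the signs $s$, and $|c_l|<1$ for all $l\notin E\cup\{0,j\}$. On this cell, $\theta$ is the point of the path and $E$ is its tight set. Different choices of $(E,s)$ give disjoint cells.

Let $Q$ be the projection orthogonal to $x_J$. The matrix $Z$ is an affine bijective function of $(y,ZQ)$. Since $y=\lambda\theta+q$, with $\theta$ and $q$ ranging over orthogonal affine spaces of dimensions $d$ and $m-d$, we have $dy=\lambda^d\,d\theta\,dq$. Hence $\mu$ is proportional to
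\[
 e^{-\|Z\|_F^2/2}\,\lambda^{d-1}\,d\lambda\,d\theta\,dq\,d(ZQ).
\]
The equation $Zx_J=\lambda\theta+q-A_Ex_E$ shows that $Z_\perp x_J$ is a function of $(\theta,q)$, and that
\[
 \lambda\|\theta\|^2=x_J'c_J-\theta'(q-A_Ex_E).
\]
For fixed $(\theta,q)$, the map from $(\lambda,ZQ)$ to $(c_J,Z_\perp Q)$ is therefore an affine bijection. In the new coordinates the conditional density is proportional to
\[
 e^{-\|c_J\|^2/(2\|\theta\|^2)}\;\lambda^{d-1}\one\{\lambda>0\}\;e^{-\|Z_\perp Q\|_F^2/2},
\]
restricted to $|c_l|<1$ for $l\in J\setminus\{0,j\}$. Varying $c_j$ alone is the shift $\Phi_u$. This proves (b) and (c).

For (a), note that $-\lambda\,\partial c_j/\partial\lambda=a_j'v$ at fixed data, by (\ref{eq:energy}). Apply the area formula to the map from the hypersurface $\{c_j=1\}$ to the data. This gives Rice's formula: the expected sum of $h$ over the solutions of $c_j=1$ equals $\int h\,|a_j'v|\,d\nu$. At an entry, $a_j'v\ge0$.

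Almost surely no solution is missed by these coordinates. A solution with $d=0$ would make $m+1$ constraints tight. If $x_j=0$, the finitely many $\lambda$ at which the face changes do not depend on $a_j$. If $j\in I$, a solution on the boundary of a cell satisfies a second independent equation. Such points form a set of codimension two, whose projection to the data has measure zero.
\end{IEEEproof}

In the next two subsections $n\ge2m$, and we count entries with $A\in\Good$. At such an entry $\theta\in K$ and $a_j'\theta=1$, so $r\le\|\theta\|\le R$.

Let $\Good'$ be the set of points obtained from points with $A\in\Good$ and $c_j=\pm1$, for any $j$, by shifting $c_j$ toward zero by a positive amount at most $\min(1,\|\theta\|)$. At the shifted point $|c_j|<1$. So there $\theta$, $v$ and $d$ are those of the full path, with $D=\emptyset$, and they do not depend on $j$. The shift moves one column by at most one in norm and keeps $\theta$ fixed. On $\Good'$, therefore, $r\le\|\theta\|\le R$, and Lemma~\ref{lem:good}(b) and (c) hold with larger constants, the latter at this $\theta$. Finally, the speeds before and after a shift are related by
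\begin{equation}\label{eq:speed}
 |a_j'v|\le|a_j'v|\circ\Phi_u+|u|\,\|v\|^2/\|\theta\|^2 .
\end{equation}

\subsection{Columns Outside the Support}
\label{sec:null}

Let $x_j=0$. If $|g_j'\theta|>L\|\theta\|$, then $\int\varrho\,du\ge\|\theta\|e^{L^2/2}$. Also $|a_j'v|\le M\|v\|$ on $\Good$. By Lemma~\ref{lem:rice}, the expected number of such entries is at most $Me^{-L^2/2}\ell^{\{j\}}$. The sum over $j$ is at most $CL\sqrt S$, because $nM\le e^{CL}$.

If $|g_j'\theta|\le L\|\theta\|$, put $\eta=\|\theta\|/(RL)$. Then $\varrho\ge1/C$ on $[-\eta,0]$. Average (\ref{eq:speed}) over this window and apply Lemma~\ref{lem:rice}. The expected number of these entries, summed over $j$, is at most
\[
 CL\int_{\Good'}\frac1{\|\theta\|}\sum_{j\in W}\big(|a_j'v|+\|v\|\big)\,d\mu,
 \qquad W=\{j:\ 1-\|\theta\|/L\le|a_j'\theta|<1\}.
\]
On $\Good'$ we have $|W|\le CmL$ and $\|G_W\|^2\le CmL^2$. Hence $\sum_{j\in W}|g_j'v|\le CmL^{3/2}\|v\|$. Similarly, $\sum_{j\in W}|\abar_j'v|\le CLb\,\|v\|$, where
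\[
 b=\min\big\{\sqrt m\,\|\Abar\|,\ m\max_j\|\abar_j\|\big\}.
\]
By Lemma~\ref{lem:length}, the columns outside the support have at most
\begin{equation}\label{eq:null}
 C(m+b)L^{7/2}\sqrt S
\end{equation}
entries on $\Good$ in expectation. This proves Theorem~\ref{thm:smooth} for $n\ge2m$.

\subsection{Columns in the Support}
\label{sec:true}

Let $j\in I$, and put $\beta=d\,x_j/\lambda$. Now $g_j'\theta=1$, so (\ref{eq:rho}) becomes
\[
 \varrho(u)=\exp\Big(-\frac{2u+u^2}{2\|\theta\|^2}\Big)\Big(1+\frac{u\beta}{d\|\theta\|^2}\Big)^{d-1}.
\]
The exponential factor is at least one on $[-1,0]$. By Bernoulli's inequality, whenever $\|\theta\|\le R$ and $\bar\beta\ge\max(1,\beta)$,
\begin{equation}\label{eq:window}
 \varrho\ge\tfrac12\quad\text{on }[-\eta,0],\qquad\eta=\frac{\|\theta\|^2}{2R^2\bar\beta}.
\end{equation}
Put $r_1=(4C_1L^3)^{-1/2}$. We distinguish three cases.

\emph{Case 1: $\beta\le L^2$.} This includes all entries with $x_j<0$. Use (\ref{eq:window}) with $\bar\beta=L^2$, together with (\ref{eq:speed}) and Lemma~\ref{lem:rice}. The expected number of entries, summed over $j\in I$, is at most
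\[
 CL^2\int_{\Good'}\frac1{\|\theta\|^2}\sum_{j\in W}\big(|a_j'v|+\|v\|\|\theta\|\big)\,d\mu,
 \qquad W=\{j\in I:\ \tfrac12\le|a_j'\theta|<1\}.
\]
We have $\sqrt{|W|}\le2\|A_I\|\|\theta\|$, so $\sum_{j\in W}|a_j'v|\le2\|A_I\|^2\|\theta\|\|v\|$. Also $|W|\le k$ and $\|A_I\|^2\le C(m+k)L$. The total is at most $C(m+k)L^3\ell^\emptyset$.

\emph{Case 2: $\beta>L^2$ and $\|\theta\|<r_1$.} On $\Good$, both $|E|=\|A_E'\theta\|^2$ and $1=(a_j'\theta)^2$ are at most $2C_1mL\,r_1^2=m/(2L^2)$. Thus $d\ge m/2\ge L^2$. For $\|\theta\|^2\le u\le2\|\theta\|^2$ it follows that
\[
 \varrho(u)\ge e^{-4}(1+L^2/d)^{d-1}\ge 2^{L^2}/C .
\]
Using $|a_j'v|\le M\|v\|$, Lemma~\ref{lem:rice} bounds the expected number of these entries by $C2^{-L^2}(M/r)\,\ell^{\{j\}}$. The sum over $j$ is at most $CL\sqrt S$.

\emph{Case 3: $\beta>L^2$ and $\max(r,r_1)\le\|\theta\|\le R$.} Here $x_j>0$. We keep these conditions and drop the condition $A\in\Good$, so that nothing restricts $Z_\perp$. Put $\kappa=\|x_J\|^2$. Since $v$ is orthogonal to the columns of $A_E$, we have $x_J'Z'v=y'v=\lambda\|v\|^2$. Therefore
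\[
 a_j'v=\frac{\|v\|^2}{\|\theta\|^2}+(Z_\perp'v)_j,\qquad
 x_J'Z_\perp'v=\lambda\|v\|^2-(x_J'c_J)\frac{\|v\|^2}{\|\theta\|^2}.
\]
By Lemma~\ref{lem:rice}(c), $(Z_\perp'v)_j$ is conditionally Gaussian. Its mean is $(x_j/\kappa)\,x_J'Z_\perp'v$ and its variance is at most $\|v\|^2$. After averaging over $Z_\perp$, we may thus replace $(a_j'v)_+$ by
\begin{equation}\label{eq:four}
 \frac{\|v\|^2}{\|\theta\|^2}+\|v\|
 +\frac{x_j\,(x_J'c_J)_-\,\|v\|^2}{\kappa\|\theta\|^2}
 +\frac{x_j\lambda\|v\|^2}{\kappa},
\end{equation}
where $t_-=\max(-t,0)$.

For the first three terms we also drop the condition on $\beta$. Let $T=x_J'c_J-x_j$, so that $(x_J'c_J)_-\le T_-$. Before the reweighting in Lemma~\ref{lem:rice}(c), $T$ has mean zero and variance at most $\kappa\|\theta\|^2$. Reweighting by a nondecreasing function of $T$ can only lower the mean of the nonincreasing function $T_-$. So this mean is at most $\sqrt\kappa\,\|\theta\|$. As $x_j\le\sqrt\kappa$, the third term averages to at most $\|v\|^2/\|\theta\|\le\|v\|$. The first three terms together therefore average to at most $C\|v\|/\|\theta\|$. Since $x_j>0$, we have $\varrho\ge1/C$ on $[0,\|\theta\|^2]$. By Lemma~\ref{lem:rice}(b), these terms contribute at most $Cr_1^{-2}\ell^{\{j\}}\le CL^3\ell^{\{j\}}$ for each $j\in I$.

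For the fourth term, use (\ref{eq:window}) with $\bar\beta=\beta$. Dividing the term by the width of the window gives
\[
 \frac1\eta\cdot\frac{x_j\lambda\|v\|^2}{\kappa}=2R^2d\;\frac{x_j^2}{\kappa}\;\frac{\|v\|^2}{\|\theta\|^2},
\]
which is invariant under the shift. Inside the window $|c_j|<1$, so $\theta$, $v$, $J$ and $\kappa$ are those of the full path. The weights $x_j^2/\kappa$, $j\in J$, sum to one, and $d\le m$. By Lemma~\ref{lem:rice}(b), the fourth terms of all columns together contribute at most $Cm\,\ell^\emptyset$.

By Lemma~\ref{lem:length}, the three cases give at most $C(m+k)L^4\sqrt S$ entries in expectation. Adding (\ref{eq:null}) with $b=0$, and noting that $L\le C\log n$, proves Theorem~\ref{thm:upper}.

\subsection{Perturbed Matrices with Few Columns}
\label{sec:tall}

To finish Theorem~\ref{thm:smooth}, we show that for $x=0$, $\sigma=1$ and any $m,n$,
\begin{equation}\label{eq:tall}
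 \Exp N\le CL\sum_{j=1}^n(1+\|\abar_j\|).
\end{equation}
For $n<2m$ this is the required bound. Let $P=e^{CL}$ with $C$ large. There is no knot above $\|A'y\|_\infty$. By Gaussian concentration, this quantity exceeds $P$ with probability at most $3^{-n}$. By (\ref{eq:Nmax}), it suffices to count entries with $\lambda\le P$.

Fix $j$ and condition on everything except $a_j$. Let $v_\perp=v-\theta\|v\|^2/\|\theta\|^2$. Then $\|v_\perp\|=\|v\|\,\|\theta-v\|/\|\theta\|$, and $a_j'v_\perp$ is independent of $c_j$. Let $\varphi$ be the standard normal density, and put $z=(1-\abar_j'\theta)/\|\theta\|$. By Lemma~\ref{lem:rice}(a), the expected number of entries with $c_j=1$ per unit of $\log\lambda$ is at most
\[
 f=\one\{d\ge1\}\,\frac{\varphi(z)}{\|\theta\|}\big(1+(1+\|\abar_j\|)\|v_\perp\|\big).
\]
Since $1/\|\theta\|\le|z|+\|\abar_j\|$, we have $\varphi(z)/\|\theta\|\le1+\|\abar_j\|$. Hence
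\[
 f\le2(1+\|\abar_j\|)\,\one\{d\ge1\}\min\Big\{1,\frac{1+\|\theta-v\|}{\|\theta\|}\Big\}.
\]
The range $1/P\le\lambda\le P$ thus contributes at most $CL(1+\|\abar_j\|)$.

For $\lambda<1/P$, note that $\theta-v$ is the projection of $\theta$ onto the range of $A_E$. So $\|\theta-v\|\le\sqrt n/s_{\min}$, where $s_{\min}$ is the least nonzero singular value of $A$ with column $j$ removed. For a $p\times p$ matrix with independent unit-variance Gaussian entries and arbitrary means, the least singular value is below $t$ with probability at most $2.35\sqrt p\,t$~\cite{SST06}. Applied to a maximal square submatrix, this gives $\Pr(s_{\min}<t)\le2.35\sqrt n\,t$. Together with Lemma~\ref{lem:stein} for $l=0$, we obtain
\begin{align*}
 \frac{\Exp f}{2(1+\|\abar_j\|)}
 &\le\Pr(d\ge1,\ \|\theta\|\le\lambda^{-1/4})+\Pr(1+\|\theta-v\|>\lambda^{-1/8})+\lambda^{1/8}\\
 &\le C(m+n)\lambda^{1/8}.
\end{align*}
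The integral of the right side against $d\lambda/\lambda$ over $\lambda<1/P$ is bounded. This proves (\ref{eq:tall}) and Theorem~\ref{thm:smooth}.

\subsection{The Lower Bound}
\label{sec:lower}

We use the following result~\cite{CT05}. For each $B$ there is $\gamma_0\in(0,1)$ with this property: for a Gaussian matrix with $m$ rows and at most $Bm$ columns, with probability tending to one, every vector with at most $\gamma_0m$ nonzero entries has the least $\ell_1$ norm among the vectors with the same measurements. We also need an elementary crossing bound.

\begin{lemma}\label{lem:cross}
Let $a$ be a standard Gaussian vector, and let $\gamma\le\|\theta_1\|\le R$ and $\|\theta_2\|\le R$. The probability that $1$ lies strictly between $a'\theta_1$ and $a'\theta_2$ is at least $\gamma'\|\theta_2-\theta_1\|$, where $\gamma'>0$ depends only on $\gamma$.
\end{lemma}
\begin{IEEEproof}
Put $\delta=\theta_2-\theta_1$ and $\vartheta_t=\theta_1+t\delta$. The function $t\mapsto a'\vartheta_t$ is affine, so the probability equals its expected number of crossings of $1$ on $(0,1)$. For $t\le\gamma/(4R)$ we have $\gamma/2\le\|\vartheta_t\|\le R$, so the density of $a'\vartheta_t$ at $1$ is bounded below. Given $a'\vartheta_t=1$, the derivative $a'\delta$ is Gaussian with second moment at least $\|\delta\|^2/R^2$. Rice's formula gives the claim.
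\end{IEEEproof}

Put $p=\lfloor\gamma_0m/S\rfloor$ and $\Gamma=m^3$. Choose disjoint sets $I_1,\ldots,I_S$ of $p$ indices each. Let $x_l=\Gamma^{-i}$ for $l\in I_i$, and let the other entries be zero. Then $\gamma_0m/2\le k=Sp\le\gamma_0m$. Put $\lambda_i=\Gamma^{-i-1/2}$.

Fix $j\notin I$ and an integer $i$ with $S/2\le i<S$. Let $K^j$ be the polytope without constraint $j$, and let $\theta_i=\theta^{\{j\}}(\lambda_i)$. Define
\[
 h=\sum_{l\in I_{i+1}}a_l,\qquad h_0=\sum_{l\in I_1\cup\cdots\cup I_i}a_l,\qquad
 \widetilde y=\sum_{l\in I_1\cup\cdots\cup I_i}x_la_l .
\]
The following events do not involve $a_j$. They hold with probability tending to one, uniformly in $i$, $j$ and $S$.
\begin{itemize}
\item $K^j$ lies in the ball of radius $R$, by the proof of Lemma~\ref{lem:good}(a).
\item Some $\theta^*\in K^j$ has $y'\theta^*=\|x\|_1$, by the cited result and linear programming duality.
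\item $\|h\|\le2\sqrt{mp}$, $\ \|h_0\|\le2\sqrt{mip}$, and $\|y-\widetilde y\|\le4\sqrt{mp}\,\Gamma^{-i-1}$, by the chi-squared tail bound.
\end{itemize}
Let $\widetilde\theta$ be the projection of $\widetilde y/\lambda_i$ onto $K^j$. Negating the columns in $I_{i+1}$ preserves $K^j$ and $\widetilde y$, and it negates $h$. So $h'\widetilde\theta\le0$ with probability at least $1/2$. For large $m$, all four events therefore hold together with probability at least $1/4$. Assume that they do.

The point $\theta_i$ maximizes $y'\theta-\lambda_i\|\theta\|^2/2$ over $K^j$. Comparison with $\theta^*$ gives
\[
 \sum_{l\in I}x_l(1-a_l'\theta_i)\le\lambda_iR^2/2 .
\]
All terms are nonnegative. Hence $a_l'\theta_i\ge1-R^2/(2\sqrt\Gamma)\ge1/2$ for $l\in I_1\cup\cdots\cup I_i$. It follows that
\[
 \|\theta_i\|\ge\frac{h_0'\theta_i}{\|h_0\|}\ge\frac14\sqrt{ip/m}\ge\frac{\sqrt{\gamma_0}}{8}.
\]
The same argument at $\lambda_{i+1}$ gives $h'\theta_{i+1}\ge p/2$. On the other hand, projections are nonexpansive, so
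\[
 h'\theta_i\le h'\widetilde\theta+\|h\|\,\|y-\widetilde y\|/\lambda_i\le8p/\sqrt m\le p/4 .
\]
Therefore $\|\theta_{i+1}-\theta_i\|\ge p/(4\|h\|)\ge\sqrt{p/m}/8$. By Lemma~\ref{lem:cross}, the sign of $\xhat_j$ changes in $(\lambda_{i+1},\lambda_i)$ with probability at least $\gamma_2\sqrt{p/m}$, where $\gamma_2>0$ depends only on $B$.

Almost surely, two columns $j,l\notin I$ never change sign at the same $\lambda$. Indeed, such a change requires $|a_j'\theta|=|a_l'\theta|=1$ at a point of the path with $D=\{j,l\}$. That path is independent of $a_j$ and $a_l$. Almost surely it has finitely many points with $|a_j'\theta|=1$, and none of them has $|a_l'\theta|=1$.

There are at least $n/2$ choices of $j$ and at least $S/3$ choices of $i$. Hence
\[
 \Exp N\ge\frac n2\cdot\frac S3\cdot\gamma_2\sqrt{p/m}\ge\frac{\gamma_2}{6}\sqrt{\gamma_0/2}\;n\sqrt S ,
\]
which proves Theorem~\ref{thm:lower}.

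\end{document}
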